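\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\cP}{\mathcal{P}}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\title{The number of perfect powers in a short interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Loxton conjectured in 1986 that the number of perfect powers in
$[N,N+\sqrt N\,]$ is bounded. His upper bound
$\exp(O(\sqrt{\log\log N\,\log\log\log N}\,))$ has since been improved
only in the constant. We reduce it to $O(\log\log N)$. More generally,
we bound the number of primes $p$ for which some $p$th power lies
within $N^{1-1/\lambda}$ of $N$. This bound is sharp for a wide range
of $\lambda$, and for fixed $\lambda$ it is best possible up to a
factor $\log\log\log N$.
\end{abstract}

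\section{Introduction}

A {\em perfect power} is an integer $x^k$ with $x,k\geq 2$. Let $A(N)$
be the number of perfect powers in $[N,N+\sqrt N\,]$. Every perfect
power is a $p$th power for some prime $p$, and the interval is too
short to hold two $p$th powers, so $A(N)=O(\log N)$. Loxton
\cite{loxton} conjectured that $A(N)$ is bounded, and Stewart
\cite{stewart} that $A(N)\leq 3$ for large $N$.

Turk \cite{turk} lowered the trivial bound to roughly $\sqrt{\log N}$.
Loxton then used simultaneous linear forms in logarithms to obtain
\begin{equation}\label{eq:loxton}
A(N)\leq \exp\left(40\sqrt{\log\log N\,\log\log\log N}\,\right).
\end{equation}
Bernstein \cite{bernstein} and Stewart \cite{stewart} repaired a gap in
his argument in two different ways, with bounds of the same shape; see
\cite{waldschmidt} for a survey. To our knowledge no bound of smaller
order has been found.

The problem arises in coding theory. Gordon \cite{gordon} showed that a
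perfect single error-correcting code in the Johnson scheme forces
several prime powers into an interval of this length, and pointed to
Loxton's conjecture. Delsarte's conjecture that the Johnson scheme has
no nontrivial perfect codes has now been proved by Etzion, Zhang and
Zhong \cite{ezz,zz}, but their work leaves the question about powers
open.

We do not prove Loxton's conjecture, but we replace (\ref{eq:loxton}) by
$$
A(N)=O(\log\log N)
$$
(Theorem~\ref{thm:main}). This follows from a result for intervals of
other lengths. Let $\cP(N,\lambda)$ be the set of primes $p$ such that
$$
|x^p-N|\leq N^{1-1/\lambda}
$$
for some integer $x\geq 2$. Theorem~\ref{thm:exponents} states that
$$
|\cP(N,\lambda)|\ll\frac{\lambda\log\log N}{(\log\lambda)^2}
\qquad (2\leq\lambda\leq\log N).
$$

The constant in Loxton's estimate for $r$ logarithms grows like
$r^{O(r)}$, which accounts for the shape of (\ref{eq:loxton}). We avoid
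this loss by working in two dimensions, however many powers there are.
If $x^p$ is close to $N$, then $N^{1/p}$ is close to an integer.
Multiplying such approximations gives very many small rationals
$\omega$ for which $N^\omega$ is close to an integer, and they are
distinct because their denominators are made of different primes. A
determinant argument shows that there cannot be so many. No
multiplicative independence of the bases is needed. The tools are
Laurent's interpolation determinants \cite{laurent} and a zero estimate
of Nesterenko \cite{lmn}, used to count points in the manner of
Bombieri and Pila \cite{bp}. Apart from standard estimates for primes,
we prove everything that we use.

The letter $p$ always denotes a prime, and $\pi(x)$ is the number of
primes up to $x$. Logarithms are natural, and the constants implied by
$O$ and $\ll$ are absolute and effective.

\section{Polynomials Vanishing on Sums}

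We need one known result. It is a form of Nesterenko's zero estimate
from \cite{lmn}, and we include his short argument.

\begin{lemma}\label{lemma:zero}
Let $S,T$ be positive integers and $M=ST$. Let
$\omega_1,\ldots,\omega_M$ be distinct real numbers, and let
$y_1,\ldots,y_M$ be distinct positive real numbers. If
$P\in\mathbb{R}[X,Z]$ has degree less than $T$ in $X$ and less than $S$
in $Z$, and
$$
P(\omega_i+\omega_j,\,y_iy_j)=0\qquad(1\leq i,j\leq M),
$$
then $P=0$.
\end{lemma}

\begin{proof}
Otherwise write $P=\sum_{k=1}^n Q_k(X)Z^{s_k}$, with $1\leq n\leq S$,
distinct $s_k$, and all $Q_k\neq 0$. Let
$$
F(X)=\det\bigl(Q_k(X+\omega_j)\,y_j^{s_k}\bigr)_{1\leq j,k\leq n}.
$$
The degree of $F$ is at most $d=\sum_k\deg Q_k<M$. The coefficient of
$X^d$ is $\det(y_j^{s_k})$ times the product of the leading
coefficients of the $Q_k$. By Descartes' rule of signs, a nonzero
polynomial with at most $n$ terms has fewer than $n$ positive roots, so
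$\det(y_j^{s_k})\neq0$. Hence $F\neq 0$.

At $X=\omega_i$, the hypothesis says that the nonzero vector
$(y_i^{s_k})_k$ is in the kernel of the matrix defining $F$. So $F$ has
$M$ distinct roots, which is more than its degree.
\end{proof}

\section{Rational Powers Close to Integers}

We now bound the number of small rationals $\omega$ for which
$e^{\omega L}$ is very close to an integer. There are about $B^2$
fractions with denominator at most $B$ in a unit interval, and the
point of the theorem is that only a small power of $B$ appears.

\begin{theorem}\label{thm:count}
Let $L\geq1$, $U\geq100$ and $2\leq B\leq e^{U/4}$ be real numbers, and
let $S$ be an even integer with $2\leq S\leq U$. Let $\Omega$ be a set
of rational numbers with denominators at most $B$. Suppose that for
each $\omega\in\Omega$ there is a positive integer $y$ with
\begin{equation}\label{eq:near}
0\leq\omega L\leq\frac{U}{8S},\qquad |\log y-\omega L|\leq e^{-U}.
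\end{equation}
Then
$$
|\Omega|\leq U^3B^{16/S}.
$$
\end{theorem}

\begin{proof}
Let
$$
T=\left\lceil\frac{U}{8\log B}\right\rceil,\qquad M=ST,\qquad
w=\frac{B^{-16/S}}{S}.
$$
Then $T\leq U$, $M$ is even, and
\begin{equation}\label{eq:params}
B^{T-1}<e^{U/8},\qquad (Sw)^{M/2}=B^{-8T}\leq e^{-U}.
\end{equation}
The interval $[0,U/(8S)]$ can be covered by at most
$(U/8)B^{16/S}+1\leq UB^{16/S}$ intervals of length $w$. Since
$M\leq U^2$, it is enough to show that no interval of length $w$
contains $M$ of the numbers $\omega L$.

Suppose that one contains $\omega_1L,\ldots,\omega_ML$, and let
$y_1,\ldots,y_M$ be the corresponding integers. These integers are
distinct, because for $i\neq j$
$$
|\omega_iL-\omega_jL|\geq B^{-2}\geq e^{-U/2}>2e^{-U}.
$$
Consider the matrix with entries $(\omega_i+\omega_j)^t(y_iy_j)^s$,
whose rows are indexed by the $M$ pairs $(t,s)$ with $0\leq t<T$ and
$0\leq s<S$, and whose columns are indexed by the pairs $(i,j)$. By
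Lemma~\ref{lemma:zero} its rows are linearly independent. So we may
choose $M$ of the points $(\omega_i+\omega_j,y_iy_j)$, say
$(\xi_k,Z_k)$ for $1\leq k\leq M$, such that
$$
\Delta=\det\bigl(\xi_k^t\,Z_k^s\bigr)_{(t,s),\,k}\neq0 .
$$
Each $Z_k$ is an integer, and each $\xi_k$ has denominator at most
$B^2$. Clearing denominators one column at a time and using
(\ref{eq:params}) gives
\begin{equation}\label{eq:lower}
|\Delta|\geq B^{-2(T-1)M}\geq e^{-UM/4}.
\end{equation}

For an upper bound, let $c$ be the midpoint of the smallest and largest
of the numbers $\xi_kL$, and put $z_k=\xi_kL-c$. Then
$$
0\leq c\leq\frac{U}{4S},\qquad |z_k|\leq w,\qquad
Z_k=e^{c+z_k+\eta_k},\qquad|\eta_k|\leq2e^{-U}.
$$
Replacing $\xi_k^t$ by $(\xi_k-c/L)^t=L^{-t}z_k^t$ amounts to row
operations which do not change $\Delta$. We then remove the factor
$L^{-t}e^{cs}$ from row $(t,s)$. The product of these factors is at
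most $e^{cM(S-1)/2}\leq e^{UM/8}$, so
\begin{equation}\label{eq:scale}
|\Delta|\leq e^{UM/8}\,|\det E|,\qquad
E=\bigl(z_k^t\,e^{s(z_k+\eta_k)}\bigr)_{(t,s),\,k}.
\end{equation}

The matrix $E$ is close to one of small rank. Write $E=E_0+E_1$, where
$E_0$ has entries
$$
\sum_{0\leq n<M/2-t}\frac{s^nz_k^{t+n}}{n!}.
$$
Each row of $E_0$ lists the values at $z_1,\ldots,z_M$ of a polynomial
of degree less than $M/2$, so $E_0$ has rank at most $M/2$. Since
$Sw\leq1$, its entries are at most $e$ in absolute value. By
(\ref{eq:params}), the omitted part of the series for $z_k^te^{sz_k}$
is at most
$$
\sum_{n\geq M/2-t}\frac{(Sw)^{t+n}}{n!}\leq e\,(Sw)^{M/2}\leq e^{1-U}.
$$
Also $|s\eta_k|\leq2Se^{-U}<1$, so
$|z_k^te^{sz_k}(e^{s\eta_k}-1)|\leq4Se^{1-U}$. Thus the entries of
$E_1$ have absolute value at most
$$
\delta=5Se^{1-U}<1.
$$

Expand $\det(E_0+E_1)$ by columns into $2^M$ determinants. Those with
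more than $M/2$ columns from $E_0$ vanish. By Hadamard's inequality,
each of the others is at most $(Me\delta)^{M/2}$ in absolute value.
Since $MS\leq U^3$ and $20e^2<148$,
$$
|\det E|\leq(4Me\delta)^{M/2}\leq\bigl(148\,U^3e^{-U}\bigr)^{M/2}.
$$
Together with (\ref{eq:lower}) and (\ref{eq:scale}) this gives
$e^{U/4}\leq148\,U^3$, which is false for $U\geq100$.
\end{proof}

\section{Exponents of Powers Near $N$}

From here on we take $N\geq100$ and $2\leq\lambda\leq\log N$, and write
$$
L=\log N,\qquad\ell=\log\log N,\qquad U=L/\lambda,\qquad
\cP=\cP(N,\lambda).
$$
For each $p\in\cP$, fix an integer $x_p\geq2$ with
$|x_p^p/N-1|\leq e^{-U}$. Since $U\geq1$, we have
\begin{equation}\label{eq:xp}
|p\log x_p-L|\leq2e^{-U},\qquad p\leq\log_2(2N)\leq2L.
\end{equation}
As in Loxton's argument, small exponents will be counted trivially.
Theorem~\ref{thm:count} shows that few exponents are large.

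\begin{lemma}\label{lemma:large}
Suppose that $U\geq100$. Let $m$ be a positive integer with
$m\log(2L)\leq U/4$, let $S$ be an even integer with $32\leq S\leq U$,
and put $Y=8m\lambda S$. Then the number of primes in $\cP$ which
exceed $Y$ is less than
$$
m\left(1+U^{6/m}(2Y)^{32/S}\right).
$$
\end{lemma}

\begin{proof}
Let $R$ be the number of these primes, and let $G=\lfloor R/m\rfloor$.
We will show that $G\leq U^{6/m}(2Y)^{32/S}$, and may assume $G\geq1$.
Divide the primes into classes $\cP_1,\ldots,\cP_m$, each with at least
$G$ members, and let
$$
n_j=\sum_{p\in\cP_j}\lfloor p/Y\rfloor\geq G.
$$
The largest prime $q_j$ of $\cP_j$ satisfies
$q_j<Y(n_j+1)\leq2Yn_j$.

Let $\Omega$ be the set of sums
$$
\omega=\frac{a_1}{p_1}+\cdots+\frac{a_m}{p_m},\qquad
p_j\in\cP_j,\quad a_j\in\mathbb{Z},\quad1\leq a_j\leq p_j/Y.
$$
Since $0<a_j<p_j$, the denominator of $\omega$ in lowest terms is
$p_1\cdots p_m$. So $\omega$ determines the $p_j$, and its numerator
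modulo $p_j$ then determines $a_j$. Hence
$$
|\Omega|=n_1\cdots n_m\geq G^m.
$$
All the denominators are at most $B=q_1\cdots q_m$, and
$$
2\leq B\leq(2L)^m\leq e^{U/4},\qquad B\leq(2Y)^m|\Omega|.
$$

For $\omega$ as above, we have $0\leq\omega L\leq mL/Y=U/(8S)$. Taking
$y=\prod_jx_{p_j}^{a_j}$ and using (\ref{eq:xp}), we get
$$
|\log y-\omega L|\leq\sum_{j=1}^m\frac{a_j}{p_j}\,
|p_j\log x_{p_j}-L|\leq\frac{2m}{Y}e^{-U}\leq e^{-U}.
$$
So (\ref{eq:near}) holds. Theorem~\ref{thm:count} and $S\geq32$ give
$$
|\Omega|\leq U^3B^{16/S}\leq U^3(2Y)^{16m/S}\,|\Omega|^{1/2},
$$
and therefore $G^m\leq|\Omega|\leq U^6(2Y)^{32m/S}$.
\end{proof}

\begin{theorem}\label{thm:exponents}
For all $N\geq100$ and $2\leq\lambda\leq\log N$,
$$
|\cP(N,\lambda)|\ll\frac{\lambda\log\log N}{(\log\lambda)^2}.
$$
\end{theorem}

\begin{proof}
First suppose that $U\geq5000\,\ell^2/\log\lambda$. Since
$\log\lambda\leq\ell$, this implies $U\geq100$. Take
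$$
m=\left\lceil\frac{24\ell}{\log\lambda}\right\rceil,\qquad
v=\log(m\lambda),\qquad
S=2\left\lceil\frac{400v}{\log\lambda}\right\rceil.
$$
Then
$$
24\leq m\leq\frac{25\ell}{\log\lambda}\leq37\ell,\qquad
3<v\leq\ell+\log(37\ell)\leq5\ell,\qquad
\frac{800v}{\log\lambda}\leq S\leq\frac{802v}{\log\lambda}.
$$
It follows that $32\leq S\leq U$ and
$m\log(2L)\leq50\ell^2/\log\lambda\leq U/4$, so
Lemma~\ref{lemma:large} applies.

We have $2Y=16Se^v\leq20000\,ve^v$, so $\log(2Y)\leq5v$. Hence
$$
(2Y)^{32/S}\leq\lambda^{1/5},\qquad
U^{6/m}\leq L^{6/m}\leq\lambda^{1/4},
$$
and fewer than $2m\sqrt\lambda$ primes of $\cP$ exceed $Y$. Since
$\log Y\geq v$, the number of remaining primes is at most
$$
\pi(Y)\ll\frac{Y}{v}\ll\frac{m\lambda}{\log\lambda}.
$$
Thus $|\cP|\ll m\lambda/\log\lambda\ll\lambda\ell/(\log\lambda)^2$.

Now suppose that $U<5000\,\ell^2/\log\lambda$. The theorem is trivial
for bounded $N$, since $|\cP|\leq2L$, so we may assume that $N$ is
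large. Then $\lambda=L/U\geq\sqrt L$, and putting this back into the
assumption gives $U<10^4\ell$. So
$$
\frac{\lambda\ell}{(\log\lambda)^2}\geq\frac{\lambda}{\ell}
\gg\frac{L}{\ell^2}.
$$
The powers $x_p^p$ lie between $(1-1/e)N$ and $(1+1/e)N$. The ratio of
these numbers is less than 4, so any one base occurs with at most two
exponents. Hence at most $2\sqrt L$ primes have $x_p\leq\sqrt L$. The
others satisfy $p\leq2\log(2N)/\ell\leq4L/\ell$. Therefore
$|\cP|\leq2\sqrt L+\pi(4L/\ell)\ll L/\ell^2$.
\end{proof}

Theorem~\ref{thm:exponents} cannot be improved by much.

\begin{lemma}\label{lemma:sharp}
If $\lambda\leq L/\ell$, then $\cP$ contains every prime
$p\leq\lambda/2$. If $K$ is the product of the first $r$ primes and
$N=2^K$, then for every $\lambda$
$$
|\cP|\geq r\sim\ell/\log\ell\qquad(r\to\infty).
$$
\end{lemma}

\begin{proof}
In the first case $e^{-U}\leq1/L$, so
$pN^{-1/p}\leq(L/2)e^{-2U}\leq e^{-U}/2$. For
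$x=\lceil N^{1/p}\rceil$ we then have
$$
1\leq x^p/N\leq\exp(pN^{-1/p})\leq1+e^{-U}.
$$
In the second case $N$ is itself a $p$th power for each $p$ dividing
$K$, and $\ell\sim\log K\sim r\log r$ by the prime number theorem.
\end{proof}

So for fixed $\theta>0$ and $L^\theta\leq\lambda\leq L/\ell$, the order
of $|\cP|$ is exactly $\lambda/\log\lambda$ for all large $N$. For fixed
$\lambda$, the maximal order of $|\cP|$ lies between $\ell/\log\ell$
and $\ell$.

We can also bound the total closeness of $N$ to powers of all
exponents. Let $d_p$ be the least value of $|x^p-N|$ over integers
$x\geq2$, and let
$$
u_p=\max\left\{0,\ \log\frac{N}{\max\{1,d_p\}}\right\}.
$$
Up to a constant factor, $u_p$ is the number of leading digits to which
$N$ is approximated by a $p$th power.

\begin{corollary}\label{cor:sum}
For all $N\geq100$,
$$
\sum_pu_p\ll\log N\,\log\log N.
$$
\end{corollary}

\begin{proof}
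Let $f(u)$ be the number of primes with $u_p\geq u$, so that the sum is
$\int_0^Lf(u)\,du$. We have $f(u)\leq2L$ for all $u>0$, and
$f(L/\lambda)\leq|\cP(N,\lambda)|$. Splitting the integral at $1$ and
$L/2$, Theorem~\ref{thm:exponents} gives
$$
\sum_pu_p\ll
L+\int_2^L\frac{\lambda\ell}{(\log\lambda)^2}\,\frac{L}{\lambda^2}\,
d\lambda+L\ell\ll L\ell.
$$
\end{proof}

For $N=2^K$ as in Lemma~\ref{lemma:sharp} the sum is at least $rL$, so
this too is best possible up to a factor $\log\log\log N$. The
corollary implies that
$$
\sum_{p\leq\log_2N}(\log p)\max\{1,u_p\}\ll\log N\,(\log\log N)^2.
$$
Apart from normalization, the left side is the function that controls
the running time of Bernstein's test for perfect powers
\cite{bernstein}, which he estimated with Loxton's theorem. The running
time $\log N\,(\log\log N)^{O(1)}$ was conjectured for that test, and
was attained in \cite{blp} by a different algorithm.

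\section{A New Upper Bound for $A(N)$}

Before deducing our bound, we show what a much stronger one would
involve. Write $\gamma(n)$ for the product of the primes dividing $n$.

\begin{lemma}\label{lemma:abc}
Let $n\geq2$, let $n_1,\ldots,n_r$ be distinct integers in
$[n,n+n^{1/3}]$, and let $K$ be the product of the first $r$ primes
$p_1,\ldots,p_r$. If $\gamma(n_1\cdots n_r)\leq n^{1/(3K)}$, then
$A(N)\geq r$ for some $N$ with $n\leq N\leq n^{4/3}$.
\end{lemma}

\begin{proof}
For each prime $q$ dividing $n_1\cdots n_r$, let $v_q(n_i)$ be its
exponent in $n_i$. Choose $0\leq e_q<K$ with
$e_q\equiv-v_q(n_i)\pmod{p_i}$ for all $i$, and let
$g=\prod_qq^{e_q}$. Then $gn_i$ is a $p_i$th power, and
$g\leq n^{1/3}$. So $gn^{1/3}\leq\sqrt{gn}$, and we may take $N=gn$.
\end{proof}

Thus Loxton's conjecture contains an inequality of $abc$ type: for some
fixed $r$, any $r$ distinct integers in $[n,n+n^{1/3}]$ have
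$\gamma(n_1\cdots n_r)$ larger than a fixed power of $n$. Even a bound
$A(N)\leq(1-\theta)\ell/\log\ell$, with $0<\theta<1$ fixed, would give
$\log\gamma(n_1\cdots n_r)>(\log n)^{\theta-o(1)}$ for $r$ of about
that size. We know of no way to prove such inequalities. Our results
come within a factor $O(\log\ell)$ of this threshold.

\begin{corollary}\label{cor:asymptotic}
For $N\geq100$ and $0\leq H\leq N^{2/3}$, the number of perfect powers
in $[N,N+H]$ is
$$
\frac{H}{2\sqrt N}+O(\log\log N).
$$
\end{corollary}

\begin{proof}
The number of squares is
$\sqrt{N+H}-\sqrt N+O(1)=H/(2\sqrt N)+O(1)$. Every other perfect power
in the interval is a $p$th power for an odd $p\in\cP(N,3)$. There is at
most one for each such $p$, since $x^p\geq N$ implies
$(x+1)^p-x^p>px^{p-1}\geq3N^{2/3}$. Now apply
Theorem~\ref{thm:exponents}.
\end{proof}

For $H=\sqrt N$ we can give an explicit constant.

\begin{theorem}\label{thm:main}
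The interval $[N,N+\sqrt N\,]$ contains $O(\log\log N)$ perfect powers.
For all sufficiently large $N$ it contains at most $1000\log\log N$.
\end{theorem}

\begin{proof}
If $x^p\geq N$, then $(x+1)^p-x^p>px^{p-1}\geq2\sqrt N$. Hence
$A(N)\leq|\cP(N,2)|$, and the first statement follows from
Theorem~\ref{thm:exponents}.

For the second, apply Lemma~\ref{lemma:large} with
$$
\lambda=2,\qquad m=\lceil3\ell/2\rceil,\qquad
S=2\lceil16\log\ell\,\rceil.
$$
Its hypotheses hold for large $N$. We have $Y=16mS\sim768\,\ell\log\ell$,
so $\pi(Y)\sim768\,\ell$ by the prime number theorem. Also
$U^{6/m}\leq e^4$ and $(2Y)^{32/S}\to e$. Therefore
$$
A(N)\leq\left(768+\tfrac32(1+e^5)+o(1)\right)\ell,
$$
and $768+\frac32(1+e^5)<993$.
\end{proof}

\end{document}
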